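# A necessary and sufficient criterion for stable phase locking under decaying oscillatory perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a non-isochronous oscillator under a periodic or quasi-periodic perturbation that decays like a power of time. At a simple resonant phase we construct an exact phase-locked solution and give a necessary and sufficient condition for its Lyapunov stability. For analytic coefficients the criterion covers every degeneracy of the damping except one overdamped case. An example shows that in that case the asymptotic expansion of the perturbation need not determine stability. We also prove that the amplitude of every bounded solution converges, and that it can stop where the mean drift is nonzero only by phase locking. These results strengthen, and in one case correct, theorems of Sultanov.

## 1. Setting and results

### 1.1 The system

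Fix an integer $q\ge1$ and put $\varepsilon=t^{-1/q}$, $\delta=\varepsilon^{1/2}$. Consider
$$\dot r=f(r,\varphi,S(t),t),\qquad \dot\varphi=\omega(r)+g(r,\varphi,S(t),t).\tag{1}$$
The functions are smooth, and $2\pi$-periodic in $\varphi$ and in each component of $S\in\mathbb R^\nu$. We assume
$$f\sim\sum_{i\ge1}\varepsilon^if_i(r,\varphi,S),\quad g\sim\sum_{i\ge1}\varepsilon^ig_i(r,\varphi,S),\quad S(t)=s_0t+\sum_{i=1}^{q-1}s_it^{1-i/q}+s_q\log t,\tag{2}$$
with smooth coefficients. The vector $s_0$ is Diophantine, which for $\nu=1$ just means $s_0\ne0$.

The expansions are uniform and may be differentiated once in $r$ and $\varphi$. This differentiability is not stated in [S1], but it holds in all the examples there and is assumed in [S3]. It cannot be dropped: changing the field by $O(e^{-t})$ in a tube of radius $e^{-t}$ can make a given solution stable.

An amplitude $a$ is *resonant* if $\omega(a)=\kappa\cdot s_0$ for some $\kappa\in\mathbb Q^\nu$, and $\eta=\omega'(a)\neq0$. Let $\varkappa$ be a common denominator of $\kappa$, and let $\langle\cdot\rangle$ be the mean over $S\in(\mathbb R/2\pi\varkappa\mathbb Z)^\nu$.

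*Stability* means Lyapunov stability of an exact solution of (1) in the variables $(r,\varphi)$. "Late" means at sufficiently large $t$. The notation $O(t^{-\infty})$ means $O(t^{-N})$ for every $N$, and $O(J^\infty)$ is used similarly.

### 1.2 Earlier results

Sultanov [S1] treats $\nu=1$. (Theorem numbers and our comments refer to the arXiv version.) He scales $r-a$ by $\delta$ and averages, obtaining
$$\dot\rho\sim\sum\delta^i\Lambda_i(\rho,\psi),\qquad\dot\psi\sim\sum\delta^i\Omega_i(\rho,\psi).$$
His hypotheses are the following.

**(S)** The first nonzero $\Lambda_n$ has $n\le 2q$, $\Lambda_n(0,\psi_0)=0$ and $\eta\,\partial_\psi\Lambda_n(0,\psi_0)<0$. The first nonzero divergence $\partial_\rho\Lambda_h+\partial_\psi\Omega_h$ has $h\le2q$ and takes a value $d_h\ne0$ at $(0,\psi_0)$.

For $d_h<0$, his Theorems 2 and 4 assert that solutions starting near a particular solution of the truncated system stay near it. His Theorems 3 and 5 assert instability when $d_h>0$ and $h+n-1<2q$.

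The sequel [S2] allows noise and more general decay rates. For perturbations that begin at order $\varepsilon^k$ with $k\le q$, it gives a sufficient condition for asymptotic stability of the deterministic dynamics. That condition already contains the shift $k/(2q)$ appearing below. It again requires a nondegenerate divergence, and the degenerate case is explicitly left open. The paper [S3] gives sign conditions of the same kind for two coupled oscillators.

For an equilibrium of an asymptotically Hamiltonian system, [S0] derives a scalar equation for the energy and decides stability in a number of cases governed by one or two monomials. It leaves Lyapunov stability undecided in some cases where a destabilizing nonlinear term competes with linear damping of order $1/t$.

### 1.3 New results

Near a resonant amplitude, Lemma 6 reduces (1) to $\ddot\psi=F(\psi,\dot\psi,\varepsilon)$, up to negligible terms. Define $k,P,j,\Gamma$ by
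$$F(\psi,0,\varepsilon)=\varepsilon^k\big(P(\psi)+O(\varepsilon)\big),\qquad F_p(\psi,0,\varepsilon)=\varepsilon^j\big(\Gamma(\psi)+O(\varepsilon)\big).$$
Here $p$ is the second argument of $F$, $P\not\equiv0$, and $j\ge 1$ is the largest integer $\le q$ for which the second formula holds. Our basic hypothesis is
$$P(\psi_0)=0,\qquad P'(\psi_0)\ne0,\qquad k<q+j.\tag{N}$$
It follows from (S), which forces $k\le q$.

In case (c) below, Lemma 7 computes from finitely many terms of (2) a function
$$M(J,\varepsilon)=\sum_{i=1}^{2q-1}\varepsilon^iM_i(J).$$
It is the growth rate of an energy $J$ of the phase oscillations. A *barrier* is a finite sum
$$B(t)=\sum_s b_st^{-\theta_s},\qquad b_1>0,\quad 0<\theta_1<\theta_2<\dots<1,\quad\theta_s\in\mathbb Q,\tag{3}$$
such that $t^2\big(\dot B-B\,M(B,\varepsilon)\big)\to+\infty$. This is a sign condition on the leading term of a Puiseux series.

**Theorem 1.** *Under (N), system (1) has a solution, called locked, with*
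$$r_*\sim a+\sum_{i\ge1}\varepsilon^ir_i(S),\qquad\varphi_*\sim\kappa\cdot S+\psi_0+\sum_{i\ge1}\varepsilon^i\varphi_i(S),$$
*where $r_i,\varphi_i$ are smooth and $2\pi\varkappa$-periodic.*

**(a)** *If $P'(\psi_0)>0$, it is unstable.*

**(b)** *Let $P'(\psi_0)<0$ and $2j\le k$. It is asymptotically stable if $\Gamma(\psi_0)<0$, and unstable if $\Gamma(\psi_0)>0$.*

**(c)** *Let $P'(\psi_0)<0$, and suppose that either $2j>k$, or $2j=k$ and $\Gamma(\psi_0)=0$. Let $\omega,f_i,g_i$ be real analytic. Then either $M_1\equiv\dots\equiv M_q\equiv0$, or the first nonzero $M_l$ has $l\le q$ and $M_l(J)=cJ^m+O(J^{m+1})$ with $c\ne0$.*

1. *If $M_1\equiv\dots\equiv M_q\equiv0$, the solution is stable but not asymptotically stable.*
2. *If $c<0$, it is asymptotically stable.*
3. *If $c>0$, it is asymptotically stable when a barrier exists, and unstable otherwise. No barrier exists if $m=0$.*

*When $2j>k$, statements 1–3 also hold for smooth coefficients.*

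In the principal case $\langle f_1(a,\psi+\kappa\cdot S,S)\rangle\not\equiv0$ we have $k=1$. Then only (a) and (c) occur, so for analytic coefficients every simple zero of $P$ is classified.

In general, one case remains under (N): $P'(\psi_0)<0$, $2j<k$ and $\Gamma(\psi_0)=0$. No criterion in terms of (2) can cover it.

**Theorem 2.** *There are two systems in this remaining case, with the same analytic expansions (2) and the same locked solution, such that the solution is stable for one and unstable for the other.*

The next two corollaries need no analyticity.

**Corollary 3.** *Assume (S). Put $d=d_h$ if $h<2q$, and $d=d_h+\frac{n-1}{4q}$ if $h=2q$. The locked solution is asymptotically stable if $d<0$, and unstable if $d>0$.*

This removes the restriction $h+n-1<2q$ and shows that the shift is necessary. For example, take $q=2$, $S=t$, $a=1$ and
$$\dot r=-t^{-1}\big(\sin(\varphi-t)+\tfrac13(r-1)\big),\qquad\dot\varphi=r^2-r+1.$$
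Here $\Lambda_3=-\sin\psi$, $\Lambda_4=-\rho/12$, $\Omega_1=\rho$, $\Omega_2=\rho^2$, and all other coefficients vanish. Thus $d_4=-1/12$ but $d=1/6$. The solution $(1,t)$ is unstable, contrary to Theorem 4 of [S1].

**Corollary 4.** *Assume (N) and $P'(\psi_0)<0$. Suppose that the divergence of (1), with respect to some time-independent smooth area form, does not depend on $(r,\varphi)$. Write its expansion as $-\sum\varepsilon^i\gamma_i(S)$, and consider the list*
$$\langle\gamma_1\rangle,\ \dots,\ \langle\gamma_{q-1}\rangle,\ \langle\gamma_q\rangle-\frac k{2q}.$$
*The locked solution is asymptotically stable if the first nonzero entry is positive, and unstable if it is negative. If all entries vanish, it is stable but not asymptotically stable.*

This applies to forced oscillators $\ddot x+\gamma(S,t)\dot x+U'(x)=G(x,S,t)$, including the Duffing example of [S1] without a smallness assumption. In particular, under (N), locking by a Hamiltonian perturbation is always unstable.

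The last result concerns all solutions. Let $\bar f(r)$ be the mean of $f_1$ over $(\varphi,S)$.

**Theorem 5.** *Suppose $\omega'\neq0$ on a compact interval $I$, and $\bar f$ does not vanish identically on any subinterval. If a solution has $r(t)\in I$ for all late $t$, then $r(t)$ has a limit $a$. If $\bar f(a)\ne0$, then $a$ is resonant, $r(t)-a=O(t^{-1/(2q)})$, and $\varphi(t)-\kappa\cdot S(t)$ is bounded.*

We do not treat the stochastic or coupled systems of [S2, S3].

## 2. Reduction to a second-order equation

**Lemma 6.** *Near a resonant amplitude and for late $t$, there is a change of variables*
$$\psi=\varphi-\kappa\cdot S+O(\varepsilon),\qquad p=\omega(r)-\omega(a)+O(\varepsilon),$$
*smooth in $(r,\varphi,S,\varepsilon)$ up to $\varepsilon=0$, which takes (1) to*
$$\dot\psi=p+R_1,\qquad\dot p=F(\psi,p,\varepsilon)+R_2.\tag{4}$$
*The function $F$ is smooth and $2\pi$-periodic in $\psi$, with*
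$$F(\psi,p,0)=0,\qquad F_\varepsilon(\psi,0,0)=\eta\langle f_1(a,\psi+\kappa\cdot S,S)\rangle.$$
*The $R_i$ and their first derivatives in $(\psi,p)$ are $O(\varepsilon(|p|+\varepsilon)^N)$ for every $N$. For analytic data, the Taylor coefficients of $F$ in $(p,\varepsilon)$ are analytic in $\psi$.*

*Proof.* Let $z=(x,\phi)=(r-a,\varphi-\kappa\cdot S)$. Both $\dot S$ and $\dot\varepsilon=-\varepsilon^{q+1}/q$ are polynomials in $\varepsilon$. By Borel's lemma, $\dot z=Z(z,S,\varepsilon)+O(t^{-\infty})$, with the error estimated in $C^1$ in $z$. Here $Z$ is smooth and equals $Z_0=(0,\omega(a+x)-\omega(a))$ at $\varepsilon=0$.

We seek formal series $U(z,S,\varepsilon)$ and $W(z,\varepsilon)$ in $(x,\varepsilon)$, with $\langle U\rangle=0$, such that
$$Z+(\partial_zU)Z+\dot S\cdot\partial_SU+\dot\varepsilon\,\partial_\varepsilon U=W(z+U,\varepsilon).\tag{5}$$
Give $x$ weight 1 and $\varepsilon$ weight 2. In weight 1, take $U_1=0$ and $W_1=(0,\eta x)$. In weight $N\ge2$, equation (5) prescribes
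$$s_0\cdot\partial_SU_N-W_N-(0,\eta U_N^x)$$
in terms of lower weights. Solve for the first component and then for the second. In each, the mean determines $W_N$, and Fourier series in $S$ determine $U_N$. The Diophantine condition preserves smoothness and analyticity. By uniqueness, $U=0$ and $W=Z_0$ at $\varepsilon=0$.

Realize $U/\varepsilon$ and $(W-Z_0)/\varepsilon$ by smooth functions, and put $(\xi,\psi)=z+U$. The defect in (5) is smooth, vanishes at $\varepsilon=0$, and is flat at $x=\varepsilon=0$. This gives the remainder bounds.

Finally, write $W=(W^1,W^2)$. Since $\eta\ne0$, we may replace $\xi$ by $p=W^2(\xi,\psi,\varepsilon)$. Then (4) holds with
$$F=W^1\partial_\xi W^2+p\,\partial_\psi W^2+\dot\varepsilon\,\partial_\varepsilon W^2.\tag{6}$$
The lowest-weight term of $W^1$ is $\varepsilon\langle f_1\rangle$, and the stated properties follow. ∎

## 3. Existence of the locked solution

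We construct a formal solution and then realize it, in the spirit of [K].

Substitute $\hat\psi=\psi_0+\sum_{i\ge1}c_i\varepsilon^i$ into $\ddot\psi=F(\psi,\dot\psi,\varepsilon)$. The coefficient $c_i$ first enters $F(\hat\psi,0,\varepsilon)$ as $P'(\psi_0)c_i\varepsilon^{k+i}$. It enters the terms containing time derivatives only at orders $\ge q+j+i>k+i$. So the $c_i$ are determined recursively. Realize $\hat\psi$ as a smooth function of $\varepsilon$, and put $\hat p=d\hat\psi/dt=O(\varepsilon^{q+1})$.

The difference $\zeta=(\psi-\hat\psi,p-\hat p)$ satisfies $\dot\zeta=L(\varepsilon)\zeta+\mathcal N(\zeta,t)$, where $L$ is smooth and
$$\mathcal N(0,t)=O(t^{-\infty}),\qquad|\partial_\zeta\mathcal N|\le C_N(|\zeta|+t^{-N})\quad\text{for every }N.$$

We use the Hukuhara–Turrittin theorem [T; W, §19], with the formal gauge transformation truncated at a high order. It provides a matrix $Q(t)$ of Laurent polynomials in a root of $t$, with $\det Q\not\equiv0$, such that
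$$Q^{-1}LQ-Q^{-1}\dot Q=\operatorname{diag}(\lambda_1,\lambda_2)+O(1/t).$$
Each $t\lambda_i$ is a polynomial in that root, without constant term.

Put $\zeta=Qz$ and replace $\mathcal N(\zeta,t)$ by $\mathcal N(\operatorname{Re}\zeta,t)$. The real part of a solution of the modified equation solves the original one. We obtain
$$\dot z=\operatorname{diag}(\lambda_1,\lambda_2)z+\tilde{\mathcal N}(z,t),\qquad\tilde{\mathcal N}(0,t)=O(t^{-\infty}).$$
For some $C_0$ and all large $N_0$, the map $\tilde{\mathcal N}$ has Lipschitz constant at most $C_0/t$ on $|z|\le t^{-N_0}$. Take $N_0\ge2C_0$.

For each $i$, either $\operatorname{Re}\lambda_i\ge0$ for late $t$, or $t\operatorname{Re}\lambda_i\to-\infty$. Let $\mathcal G_T$ be the variation-of-constants operator that integrates from $\infty$ in the first case and from $T$ in the second. Put $\|z\|_N=\sup_{t\ge T}t^N\max_i|z_i|$. Once $T$ is so large that $\operatorname{Re}\lambda_i\le-2N/t$ in the second case, direct integration gives
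$$\|\mathcal G_Tu\|_N\le N^{-1}\|u\|_{N+1}.$$
Hence, for large $T$, the map $z\mapsto\mathcal G_T\tilde{\mathcal N}(z,\cdot)$ is a contraction of the ball $\|z\|_{N_0}\le1$. Let $z$ be its fixed point.

We claim that $z=O(t^{-\infty})$. Write $\tilde{\mathcal N}(z(t),t)=C(t)z(t)+\tilde{\mathcal N}(0,t)$, where $C(t)$ is real-linear and $|C|\le C_0/t$. Given $N>N_0$, on a later half-line $[T',\infty)$ we have
$$z=z^0+\mathcal G_{T'}\big(Cz+\tilde{\mathcal N}(0,\cdot)\big).$$
Here $z^0$ solves the diagonal equation and has only components of the second kind, so $z^0=O(t^{-\infty})$. This affine map contracts in both $\|\cdot\|_{N_0}$ and $\|\cdot\|_N$. Its two fixed points coincide, which proves the claim.

Thus (4) has a solution $(\psi_*,p_*)=(\hat\psi,\hat p)+O(t^{-\infty})$. Inverting the change of variables gives the expansions in Theorem 1.

## 4. Deviations, and parts (a) and (b)

Put $\sigma=\min(j,k/2)$, $\lambda=\varepsilon^{k-2\sigma}\le1$, and
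$$v=\psi-\psi_*,\qquad y=\varepsilon^{-\sigma}(p-p_*),\qquad w=(v,y),\qquad d\tau=\varepsilon^\sigma dt.$$
On functions of time, a prime denotes $d/d\tau$. By (N), $\sigma<q$ and $k-\sigma<q$. Therefore $\lambda'=o(\lambda)$ and $\int^\infty\lambda\,d\tau=\infty$. For bounded $w$, system (4) becomes
$$v'=y+O(t^{-\infty})|w|,\qquad y'=\lambda G(v,\varepsilon)+yE(v,y,\delta)+O(t^{-\infty})|w|,\tag{7}$$
where
$$G=\varepsilon^{-k}\big[F(\hat\psi+v,\hat p,\varepsilon)-F(\hat\psi,\hat p,\varepsilon)\big],$$
$$E=\varepsilon^{-\sigma}\Big[\int_0^1F_p(\hat\psi+v,\hat p+s\varepsilon^\sigma y,\varepsilon)\,ds+\frac\sigma q\varepsilon^q\Big].$$
By (N), $\hat p=O(\varepsilon^{q+1})$ and $F_{pp}=O(\varepsilon)$, both functions are smooth up to $\delta=0$, and
$$G(0,\varepsilon)=0,\qquad G(v,0)=P(\psi_0+v),\qquad E=\varepsilon^{j-\sigma}\Gamma(\psi_0+v)+O(\delta).$$
If $\sigma$ is an integer, $E$ is smooth in $\varepsilon$.

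It suffices to decide the stability of $w=0$. Indeed, the distance to the locked solution in $(r,\varphi)$ lies between $|v|/C$ and $C|w|$, and is comparable to $|w|$ at any fixed initial time. Moreover $|w'|\le C|w|$ and $v'=y+o(|w|)$. So if $|w|=s\le1$ at a late time, then $|v|\ge s/C'$ somewhere in the next unit $\tau$-interval.

**Proof of (a).** For small $w$ with $v>0$ we have $c_0v\le G\le Cv$ and $|E|\le C$. Consider the cone $c_1\lambda v\le y\le C_1v$, with $c_1$ small and $C_1$ large. On its lower and upper boundaries, respectively,
$$(y-c_1\lambda v)'\ge\lambda v\big(c_0-Cc_1-c_1^2-o(1)\big)>0,$$
$$(y-C_1v)'\le v\big(C+CC_1-C_1^2+o(1)\big)<0.$$
So the cone is forward invariant while $w$ is small. Inside it, $v'\ge c_1\lambda v/2$. Since $\int\lambda\,d\tau=\infty$, this proves instability. ∎

**Proof of (b).** Here $\sigma=j$. Use the Liénard variable $z=y-\mathcal E$, where $\mathcal E=\int_0^vE(s,0,\delta)\,ds$. Since $\varepsilon'=O(\varepsilon^{q+1-j})=o(\lambda)$,
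$$z'=\lambda G+O(y^2)+o(\lambda)|w|.$$
Let
$$V=\tfrac12y^2+\tfrac12z^2-2\lambda\int_0^vG(s,\varepsilon)\,ds.$$
As $\Gamma(\psi_0)\ne0$ and $P'(\psi_0)<0$, we have $V\asymp|w|^2$ near $0$, uniformly for late $t$. Differentiating gives
$$V'=Ey^2-\lambda G\mathcal E+O(|w|y^2)+o(\lambda)|w|^2.$$
For small $w$ and late $t$, $E$ is close to $\Gamma(\psi_0)$, and $-G\mathcal E/v^2$ is close to $|P'(\psi_0)|\Gamma(\psi_0)$. Hence
$$\Gamma(\psi_0)V'\ge c_1(y^2+\lambda v^2)\ge c_2\lambda V$$
with $c_1,c_2>0$. Both assertions follow from $\int\lambda\,d\tau=\infty$. ∎

## 5. The energy equation

In case (c) we have $\sigma=k/2$ and $\lambda=1$. Without its flat terms, (7) is a smooth field $X(w,\delta)$ with $X(0,\delta)=0$. Let $X_0=X(\cdot,0)$. The derivative in $\tau$ along this field is
$$\mathcal X=X-\frac1{2q}\delta^{2q-k+1}\partial_\delta,\qquad 2q-k\ge1.$$
The following construction is classical averaging, used in a similar form in [S0].

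**Lemma 7.** *In case (c) there are smooth functions $J(w,\delta)\asymp|w|^2$ and $M_i$ such that, along solutions of (7) near $0$,*
$$\dot J=J\big[M(J,\varepsilon)+O(t^{-2})+O(\varepsilon^lJ^\infty)\big].\tag{8}$$
*The alternative stated in (c) holds. The last error term occurs only when $2j=k$ and $l=k/2$. For $2j>k$, equation (8) needs no analyticity.*

*Proof. The centre case.* Suppose $X_0$ has a smooth first integral $H$ with a nondegenerate minimum $H(0)=0$. For $2j>k$ this holds with
$$H=\tfrac12y^2-\int_0^vP(\psi_0+s)\,ds.$$
Let $\Phi_s$ be the flow of $X_0$ and $T$ its period, and let a bar denote the mean over an orbit.

In Morse coordinates, $X_0$ is a nonvanishing smooth multiple of the rotation field. Hence $T$ and the means of smooth functions are smooth and rotation invariant. By Whitney's theorem on even functions [Wh], they are smooth functions of $H$.

We seek $J=H+\sum_{i\ge1}\delta^iJ_i(w)$, with $J_i=O(|w|^2)$ and $\bar J_i=0$, such that formally
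$$\mathcal XJ=J\sum_{i\ge1}\delta^iN_i(J).$$
At order $\delta^i$ this reads $X_0J_i+\phi_i=HN_i(H)$, where $\phi_i=O(|w|^2)$ is known from lower orders. The unique solution is
$$HN_i(H)=\bar\phi_i,\qquad J_i=-\frac1T\int_0^Ts\,(\phi_i-\bar\phi_i)\circ\Phi_s\,ds.$$
These operations preserve analyticity.

Only even powers of $\delta$ occur in $\dot J/J=\sum\delta^{k+i}N_i(J)$. For even $k$, everything depends on $\varepsilon$ alone. For odd $k$, the involution $(y,\delta)\mapsto(-y,-\delta)$ fixes $\delta^ky$, $\varepsilon$ and $H$. It therefore preserves $\delta^k\mathcal X$, and by uniqueness it preserves $J$.

This defines the $M_i$. Truncating $J$ after $\delta^{4q}$ gives (8) without the last term. For analytic data the $M_i$ are analytic, so the alternative holds.

*The case $2j=k$, $\Gamma(\psi_0)=0$.* Now $X$ is smooth in $\varepsilon$. The linear part $L_0$ of $X_0$ is a rotation preserving $H_2=(y^2+|P'(\psi_0)|v^2)/2$.

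Grade formal series by total degree in $(v,y,\varepsilon)$. Then $\mathcal X-L_0$ raises the degree. Every homogeneous polynomial in $w$ lies in the range of $L_0$, up to a multiple of a power of $H_2$. We can therefore solve
$$\mathcal XJ=J\,N(J,\varepsilon),\qquad J=H_2+\cdots$$
formally, with all terms of $J$ at least quadratic in $w$.

If the series $N(J,0)$ is zero, the analytic field $X_0$ has a formal first integral $H_2+\cdots$. By the Poincaré–Lyapunov centre theorem [IY, §11] it has an analytic one, and we use the centre case.

Otherwise, realize $J$ and $N$ by Borel's lemma, keeping $J=O(|w|^2)$. The defect is $O(|w|^2(|w|+\varepsilon)^\infty)$. Expanding $\varepsilon^{k/2}N$ in $\varepsilon$ gives (8) with $l=k/2$, and $M_l$ has a nonzero Taylor series. ∎

**Proof of (c1).** Here $|\dot J/J|\le Ct^{-1-1/q}$, which is integrable. So $J$ stays within a constant factor of its initial value. ∎

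**Proof of (c2).** Fix a small $J_1>0$. For each $s\in(0,J_1]$, equation (8) gives $\dot J\le-c_st^{-l/q}$ on $s\le J\le J_1$ for $t\ge T_s$, with $c_s>0$. Thus $\{J\le s\}$ is forward invariant after $T_s$. Together with continuous dependence up to $T_s$, this proves stability. Since $l\le q$, nearby solutions enter every such set, so $J\to0$. ∎

**Proof of (c3), stability.** Let $B$ be a barrier. At $J=B(t)$, the error terms in (8) contribute $o(t^{-2})$ to $\dot J$, so $\dot J<\dot B$ at late times. Thus $\{J<B(t)\}$ is eventually forward invariant. Since $B\to0$, continuous dependence gives asymptotic stability.

If $m=0$, every sum (3) has $\dot B<0<B\,M(B,\varepsilon)$ at late times, so there is no barrier. ∎

## 6. No barrier implies instability

The next proposition completes the proof of Theorem 1. It uses the Newton polygon of a differential equation, a device going back to Briot, Bouquet and Fine [F]. We show that a trapped solution would have infinitely many Puiseux terms with exponents in $(0,1)$, and that this is impossible.

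**Proposition 8.** *Let $c>0$ and suppose there is no barrier. Then there is $J_1>0$ such that no function satisfying (8) stays in $(0,J_1]$ for all late $t$.*

*Proof.* Choose $J_1$ so that $\dot J\ge\varepsilon^lJ(cJ^m/2-C\varepsilon)$ on $(0,J_1]$, and suppose $J$ stays in that interval.

**Step 1: power decay.** Fix $\mu_0\in(0,1)$ with $2m\mu_0<1/q$. If $J\ge t^{-2\mu_0}$ at a late time, then $J$ increases from that time on, at a rate at least a constant times $t^{-l/q}$. It would then leave the interval. Hence $J=o(t^{-\mu_0})$.

**Step 2: the polygon.** A *stage* is a pair $(B,\mu_0)$ with $0<\mu_0<1$ such that:

- $B$ is either $0$ or a sum (3) with exponents $\le\mu_0$;
- $u=J-B=o(t^{-\mu_0})$.

Step 1 provides a stage with $B=0$. At any stage, Taylor's formula gives, for each $I$,
$$t\big[(B+u)M(B+u,\varepsilon)-\dot B\big]=\sum_{i<I}A_i(t)u^i+O(t|u|^I).$$
Each $A_i$ has an asymptotic expansion in powers of $t$. Its exponents lie in the additive group generated by $1/q$ and the exponents of $B$. Write $A_i\sim\alpha_it^{e_i}$, with $e_i=-\infty$ if the expansion is zero. Then $e_i\le1-1/q$.

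For $0<\mu<1$, define
$$\beta(\mu)=\max\Big\{0,\ \max_{i\ge0}\big(e_i-(i-1)\mu\big)\Big\}.$$
This function is convex and piecewise linear. Its corners are rational and can accumulate only at $0$. Let $Q_\mu(Y)$ be the sum of the terms $\alpha_iY^i$ with $e_i-(i-1)\mu=\beta(\mu)$, plus $\mu Y$ if $\beta(\mu)=0$.

For a constant $Y$, the function $B_1=B+Yt^{-\mu}$ satisfies
$$t^{1+\mu}\big(B_1M(B_1,\varepsilon)-\dot B_1\big)=t^{\beta(\mu)}\big(Q_\mu(Y)+o(1)\big).\tag{9}$$
Likewise, the function $Y=t^\mu u$ satisfies
$$t\dot Y=t^{\beta(\mu)}\big(Q_\mu(Y)+O(t^{-c_1})\big)\quad\text{whenever }|Y|\le t^{c_2},\tag{10}$$
for some $c_1,c_2>0$ depending on $\mu$ and the stage. The errors in (8) contribute only $O(t^{\mu-1})$ here, by Step 1.

We record three facts.

**(P)** Let $\mu$ be rational. If $B=0$, then $Q_\mu(Y)\ge0$ for all $Y>0$. If $B\ne0$ and $\mu>\mu_0$, then $Q_\mu\ge0$ on $\mathbb R$. Otherwise (9) would produce a barrier.

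**(C)** On an open interval where $\beta$ is constant, $Q_\mu(Y)=\chi(\mu)Y$, where $\chi$ is either a nonzero constant or $\mu$ plus a constant. By (P), if $B\ne0$ there is no such interval in $(\mu_0,1)$.

**(L)** If $Q_\mu\not\equiv0$, then $t^\mu u$ has a limit in $[-\infty,\infty]$, and a finite limit is a root of $Q_\mu$. Indeed, by (10), each level that is not a root is eventually crossed in one direction only, and $\int^\infty t^{\beta-1}dt=\infty$.

**Step 3: every stage has a successor.** Let $\mu_1=\sup\{\mu:t^\mu u\to0\}\ge\mu_0$.

We first show $\mu_1<1$. For $\max(\mu_0,1-1/q)<\mu<1$, only $i=0$ and $i=1$ can contribute to $Q_\mu$.

- If $B\ne0$, then (C) forces $Q_\mu=\alpha_0\ne0$. By (L), $t^\mu u\not\to0$.
- If $B=0$, then $A_0=0$ and $Q_\mu=\chi(\mu)Y$ on this open interval, and (P) gives $\chi>0$. Equation (8) yields $t\dot Y=t^\beta Y(\chi(\mu)+o(1))$ for $0<Y\le1$. Again $Y\not\to0$.

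For all but finitely many $\mu\in(\mu_1,1)$, the polynomial $Q_\mu$ is a nonzero monomial, so (L) gives $|t^\mu u|\to\infty$. Consequently $Y=t^{\mu_1}u$ satisfies
$$\log|Y|=o(\log t).\tag{11}$$
In particular, (10) applies to $Y$ at all late times.

Put $Q=Q_{\mu_1}$. If $Q\equiv0$, then $Q_\mu=(\mu-\mu_1)Y$ for $\mu$ near $\mu_1$, contradicting (P). So $Y$ has a limit, by (L).

Suppose $Y\to0$ or $|Y|\to\infty$. Then $t\dot Y\sim\alpha t^{\beta(\mu_1)}Y^i$, where $\alpha Y^i$ is the lowest or the highest term of $Q$, respectively. By (11), this forces $\beta(\mu_1)=0$ and $|Y|^{i-1}\to0$. There are two possibilities.

- $|Y|\to\infty$ and $i=0$. Then $Q$ is a nonzero constant, so $B\ne0$. Also $\mu_1>\mu_0$, and $\beta=0$ just to the left of $\mu_1$. This contradicts (C).
- $Y\to0$ and $i\ge2$. Then $Q(0)=0$, so $\beta=0$ just to the right of $\mu_1$. By (C), $B=0$. Hence $Y>0$, and $Y\to0$ forces $\alpha<0$. Since $\mu_1=e_i/(i-1)$ is rational, this contradicts (P).

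Therefore $Y$ tends to a finite nonzero root $Y_1$ of $Q$. It follows that $\mu_1>\mu_0$. Since $Q$ has at least two terms, $\mu_1$ is a corner of $\beta$ and is rational. If $B=0$, then $Y_1>0$. So $(B+Y_1t^{-\mu_1},\mu_1)$ is a new stage.

**Step 4: the process cannot continue forever.** Let $N$ be the multiplicity of $Y_1$, and mark the objects of the new stage by tildes. By (9),
$$\tilde\beta(\mu_1)=\beta(\mu_1),\qquad\tilde Q_{\mu_1}(Y)=Q(Y_1+Y).$$
This polynomial has no constant term. If $\beta(\mu_1)=0$, then $\tilde\beta$ would vanish just to the right of $\mu_1$, contradicting (C). So $\beta(\mu_1)>0$ at every stage, and the right slope of $\tilde\beta$ at $\mu_1$ is $1-N$.

By convexity, the polynomial selected at the next stage has degree at most $N$. The multiplicities therefore do not increase, and are eventually equal to some constant $N$. From then on each selected polynomial has the form $\alpha(Y-Y_*)^N$ with $Y_*\ne0$. It contains both $Y^0$ and $Y^1$, so the new exponent equals $e_1-e_0$. This lies in the group generated by $1/q$ and the earlier exponents.

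We obtain infinitely many distinct exponents in $(0,1)$ with a common denominator, which is impossible. ∎

## 7. Proof of the corollaries

Let $\mathcal D=p\,\partial_\psi+F\partial_p+\dot\varepsilon\,\partial_\varepsilon$. For a smooth density $\Theta(\psi,p,\varepsilon)>0$, put
$$\Delta=F_p+\mathcal D\log\Theta+\frac k{2q}\varepsilon^q.$$
Give $p$ weight 1 and $\varepsilon$ weight 2.

**Lemma 9.** *Assume (N) and $P'(\psi_0)<0$. Suppose that all terms in the Taylor series of $\Delta$ have weight at least $2l$, where $1\le l\le q$. Let $d$ be the coefficient of $\varepsilon^l$ at $\psi_0$. The locked solution is asymptotically stable if $d<0$, and unstable if $d>0$. If all terms have weight greater than $2q$, it is stable but not asymptotically stable.*

*Proof.* At $p=0$ we have $F_p=\Delta+O(\varepsilon^k+\varepsilon^q)$. If $2l\le k$ and $d\ne0$, then $l<\min(k,q)$. So $j=l$ and $\Gamma(\psi_0)=d$, and Theorem 1(b) applies.

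If $2l>k$, then $j\ge\min(l,k,q)>k/2$, and the centre case of Lemma 7 applies. Up to flat terms, $\Delta$ is the rate, in time $t$, at which the field $X$ expands the measure $\Theta\,dv\,dy$.

Let $\mathcal A(s,\delta)$ be the measure of $\{J\le s\}$. The divergence theorem, the coarea formula and (8) give
$$\iint_{J\le s}\Delta\,\Theta\,dv\,dy=sM(s,\varepsilon)\,\partial_s\mathcal A+\dot\delta\,\partial_\delta\mathcal A+O(st^{-2}).\tag{12}$$
The last two terms are $O(s\delta^{2q+1})$. In the variables $w$ we have $\Delta=\varepsilon^l(\Delta_l(w)+O(\delta))$ with $\Delta_l(0)=d$.

Comparing powers of $\delta$ in (12) gives $M_i\equiv0$ for $i<l$. Dividing by $\mathcal A$ and letting $s\to0$ gives $M_l(0)=d$. If all weights exceed $2q$, the same comparison gives $M_i\equiv0$ for $i\le q$. Now apply Theorem 1(c). ∎

**Proof of Corollary 3.** Put $x=\delta R$ and $\xi=\delta\rho$ in the proof of Lemma 6. This yields the averaging transformation of [S1], which is also normalized by zero means. Hence, as formal series,
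$$\sum\delta^i\Lambda_i=\delta^{-1}W^1(\delta\rho,\psi,\delta^2)+\frac\rho{2qt},\qquad\sum\delta^i\Omega_i=W^2(\delta\rho,\psi,\delta^2).$$
Since $\Lambda_n(0,\cdot)\not\equiv0$, the index $n$ is odd, and all terms of $W^1$ have weight at least $n+1$. On $p=0$ we have $\xi=O(\varepsilon)$. So (6) gives $k=(n+1)/2\le q$ and $P=\eta\Lambda_n(0,\cdot)$, and (N) holds.

Take $\Theta=|\partial\xi/\partial p|$. Then
$$\Delta=\partial_\xi W^1+\partial_\psi W^2+\frac k{2qt}=\sum\delta^i(\partial_\rho\Lambda_i+\partial_\psi\Omega_i)+\frac{n-1}{4qt}.$$
As $d_h\ne0$ is the coefficient of a pure power of $\varepsilon$, the index $h$ is even. Also $\xi=p/\eta$ up to terms of higher weight. Lemma 9 therefore applies with $l=h/2$ and the stated $d$. ∎

**Proof of Corollary 4.** Write the area form as $\tilde\Theta(\psi,p,S,\varepsilon)\,d\psi\,dp$. As Taylor series in $(p,\varepsilon)$,
$$-\sum\varepsilon^i\gamma_i(S)=F_p+(\mathcal D+\dot S\cdot\partial_S)\log\tilde\Theta.$$
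Average over $S$ and set $\log\Theta=\langle\log\tilde\Theta\rangle$. Then $\Delta=\frac k{2q}\varepsilon^q-\sum\varepsilon^i\langle\gamma_i\rangle$, and Lemma 9 applies. ∎

**An example outside (S).** Take $q=2$ and
$$\ddot\psi+t^{-1/2}\sin\psi=\big(t^{-1/2}(1-\cos\psi)-\gamma/t\big)\dot\psi.$$
Formula (12) with $\Theta=1$ gives $M_1=J/4+O(J^2)$ and $M_2(0)=1/4-\gamma$. For a sum (3) with leading term $bt^{-\mu}$,
$$t\big(\dot B/B-M(B,\varepsilon)\big)=\gamma-\tfrac14-\mu-\tfrac b4t^{1/2-\mu}(1+o(1))+o(1).$$
A barrier exists exactly when $\gamma>3/4$. So $\psi=0$ is asymptotically stable for $\gamma>3/4$ and unstable for $\gamma\le3/4$, although its linearization is asymptotically stable for all $\gamma>1/4$. The range $1/4<\gamma\le3/4$ is of the kind left undecided in [S0].

## 8. Proof of Theorem 2

The example is modelled on the normal form of a canard point [KS]. Take $q=3$, $S=t$, $\omega(r)=r$, $a=1$ and $g=0$. Put $\psi=\varphi-t$, so that $r-1=\dot\psi$, and choose $f$ so that
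$$\ddot\psi=-t^{-1}\sin\psi+\Big(t^{-1/3}\sin\psi-\frac2{3t}+\chi(t)\Big)\dot\psi.$$
We compare $\chi=0$ with $\chi=e^{-\log^2t}$. Both systems have the same expansions, with $k=3$, $j=1$, $P=-\sin$ and $\Gamma=\sin$. Both have the locked solution $\psi=0$. With $Y=t^{2/3}\dot\psi$,
$$\dot\psi=t^{-2/3}Y,\qquad\dot Y=t^{-1/3}(Y-1)\sin\psi+\chi Y.$$
For $Y<1$, put
$$Z=-\log(1-Y),\qquad W=Z-Y\ge0,\qquad K=t^{1/3}(1-\cos\psi)+W.$$
Then $|Y|+|Z|\le C(W+\sqrt W)$. Also $YZ\ge W$, since $W$ is convex in $Z$ with derivative $Y$. Direct computation gives
$$\dot Z=-t^{-1/3}\sin\psi+\chi(e^Z-1),\qquad\dot K=\tfrac13t^{-2/3}(1-\cos\psi)+\chi e^ZY^2.$$

*The case $\chi=0$.* The half-plane $Y<1$ is invariant, and $t^{-1/3}K$ is nonincreasing. This quantity controls both $1-\cos\psi$ and $|\dot\psi|$, so the zero solution is stable.

*The case $\chi=e^{-\log^2t}$.* Suppose a nonzero solution has $|\psi|\le1$ for all late $t$. The set $Y\ge1$ is forward invariant and forces $\psi\to\infty$. So $Y<1$ throughout.

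Let $K_1=K+\frac1{12}t^{-1/3}\psi Z$. Since $|\psi Z|\le CK$, we have $K_1=K(1+O(t^{-1/3}))$. Using $YZ\ge W$ and $\psi\sin\psi\le2(1-\cos\psi)$, we get
$$\dot K_1\ge\frac K{12t}-Ct^{-4/3}K+\chi e^ZY\big(Y+\tfrac1{12}t^{-1/3}\psi\big).$$
The last term can be negative only if $|Y|\le|\psi|/12$, and it is then at least $-C\chi K$. Integration gives $K\ge c_0t^{1/12}$ with $c_0>0$.

Suppose $\psi$ has arbitrarily late zeros. They are simple, so there are arbitrarily late zeros with $Y>0$. At such a zero, $Z\ge W=K\ge c_0t^{1/12}$. Then $\dot Z\ge e^{Z/2}$ during the next unit of time, and $Z$ blows up within it. This contradicts $Y<1$.

So $\psi$ eventually has one sign. Whenever $|Z|\le1$ at a late time, the growth of $K$ gives $|\psi|\ge t^{-1/6}$. Then $\dot Z$ has the sign of $-\psi$, and $|\dot Z|\ge t^{-1/2}/3$. Hence eventually $|Z|>1$, so $|Y|>1/2$ and $\psi$ is unbounded. This contradiction proves instability. ∎

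## 9. Proof of Theorem 5

**Convergence.** Let $b\in I$ be nonresonant with $\bar f(b)\ne0$. Such points are dense, since the resonant amplitudes are countable. The vector $(\omega(b),s_0)$ is rationally independent. So there is a trigonometric polynomial $u(\varphi,S)$ with
$$\big|f_1(b,\cdot)-\bar f(b)-(\omega(b)\partial_\varphi+s_0\cdot\partial_S)u\big|\le|\bar f(b)|/2.$$
For $r$ near $b$ and late $t$, the derivative of $r-\varepsilon u$ has the sign of $\bar f(b)$ and modulus at least $\varepsilon|\bar f(b)|/4$.

Thus a small neighbourhood of $b$ is eventually crossed in one direction only. Since $\int^\infty\varepsilon\,dt=\infty$, the solution cannot stay in it either. By density, $r(t)$ has a limit $a$, and $a$ is resonant if $\bar f(a)\ne0$.

**The rate.** Assume $\bar f(a)\ne0$ and apply Lemma 6. Then $k=1$, $p\to0$, and $P$ has mean $\bar P=\eta\bar f(a)\ne0$. Changing the signs of $\psi$ and $p$ if necessary, assume $\bar P>0$. With $y=p/\delta$ and $d\tau=\delta\,dt$,
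$$\psi'=y+o(1),\qquad y'=P(\psi)+o(1).\tag{13}$$
Here the rescaling contributes $p/(2qt\varepsilon)$ to $y'$, which is $o(1)$.

Let $V$ be a periodic primitive of $\bar P-P$. For a large constant $K$ and late $t$,
$$\big(y+V(\psi)/y\big)'\ge\bar P/2\quad\text{whenever }|y|\ge K.$$
So $y$ is bounded below. If $y$ were unbounded above, we would eventually have $y\ge c_1\tau$. Then $p\ge c_2t^{1-1/q}\ge c_2>0$, contradicting $p\to0$. Hence $y$ is bounded, and $r-a=O(\delta)$.

**The phase.** Let $\Pi$ be a primitive of $P$, so that $\Pi(\psi)\to\pm\infty$ as $\psi\to\pm\infty$. Let $\psi^\circ$ be the largest preimage of a regular value of $\Pi$. Then $P(\psi^\circ)>0$, and $\Pi>\Pi(\psi^\circ)$ on $(\psi^\circ,\infty)$.

If $\psi$ were unbounded, it would meet $\psi^\circ+2\pi\mathbb Z$ at arbitrarily late times. By (13) and the Arzelà–Ascoli theorem, suitable translates would converge to a solution of $\psi''=P(\psi)$ on $\mathbb R$, with bounded velocity and $\psi(0)=\psi^\circ$.

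Reversing time if necessary, assume $\psi'(0)\ge0$. The energy identity
$$\psi'^2=\psi'(0)^2+2\big(\Pi(\psi)-\Pi(\psi^\circ)\big)$$
then forces $\psi\to\infty$ and $\psi'\to\infty$, a contradiction. So $\psi$ is bounded, and hence so is $\varphi-\kappa\cdot S$. ∎
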